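\documentclass[a4paper]{amsart}

\usepackage{mathtools, amsthm, amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}

\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{exa}[lma]{Example}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ran}{\mathsf{r}}
\newcommand{\sou}{\mathsf{s}}
\newcommand{\Fone}{F_{\lambda}^{1}}
\newcommand{\Fp}{F_{\lambda}^{p}}
\newcommand{\Fpast}{F_{\lambda}^{p,\ast}}
\newcommand{\LI}{L^{I}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\supp}{supp}
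\DeclareMathOperator{\ext}{ext}

\numberwithin{equation}{section}

\title{Rigidity of convolution algebras of locally compact groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47L10, 22A22; Secondary 43A20, 46B04.}

\begin{document}

\begin{abstract}
We prove that the $I$-norm completion of the convolution algebra of a locally compact groupoid determines the groupoid, and determines its Haar system up to a continuous invariant factor.
The groupoid need not be \'etale, Hausdorff or second countable.
It may carry a twist, which is then recovered too.
The reduced $L^1$-operator algebra also determines the groupoid and the twist.

For $p\in(1,\infty)\setminus\{2\}$, we show that the $p$-pseudofunction algebra and its symmetrization are complete invariants for twisted, Hausdorff, \'etale groupoids.
For these exponents, neither `Hausdorff' nor `\'etale' can be omitted.
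\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Wendel \cite{Wen51}, two locally compact groups are isomorphic as soon as their $L^1$-algebras are isometrically isomorphic.
His second proof \cite{Wen52} shows where the group is to be found: up to scalars, the right translations are the only isometries of $L^1(G)$ that commute with left multiplication.
Group $\mathrm{C}^*$-algebras retain much less, since for a finite abelian group they record only its order.
Gardella and Thiel \cite{GT22} showed that the exponent $2$ is the sole exception, by extending Wendel's theorem to the pseudofunction algebras $\Fp(G)$ for all $p\neq2$.

Locally compact groupoids include groups, group actions and holonomy groupoids of foliations.
For such a groupoid $\calG$ with Haar system $\mu$, the role of $L^1(G)$ is played by the completion $\LI(\calG,\mu)$ of the convolution algebra in the $I$-norm \cite{Hah78, Ren80}.
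Gardella, Palmstr{\o}m and Thiel \cite{GPT25} raised the problem of whether this Banach algebra determines $\calG$, and they solved it for Hausdorff, ample groupoids.
Their method recovers the compact, open bisections.
It therefore needs the fibres of $\calG$ to be discrete and the unit space to be totally disconnected.

Here we solve the problem for all locally compact groupoids with a Haar system.
As usual the unit space is Hausdorff, but the groupoid itself need not be; see Paragraph~\ref{pgr:groupoids}.

\begin{thmintro}[See Theorems~\ref{thm:F1} and~\ref{thm:LI}]
\label{thmA}
Let $\calG$ and $\calH$ be locally compact groupoids with Haar systems $\mu$ and $\nu$.
The following are equivalent:
\begin{enumerate}
\item The Banach algebras $\LI(\calG,\mu)$ and $\LI(\calH,\nu)$ are isometrically isomorphic.
\item There are an isomorphism $\alpha\colon\calG\to\calH$ of topological groupoids and a continuous function $\rho\colon\calG^{(0)}\to(0,\infty)$, constant on orbits, such that $\alpha_*\mu^u=\rho(u)\nu^{\alpha(u)}$ for every unit $u$.
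\end{enumerate}
Every isometric isomorphism is given by $\Phi(f)(\alpha(x))=\rho(\ran(x))c(x)f(x)$, with $\alpha$ and $\rho$ as in (2) and a continuous homomorphism $c\colon\calG\to\TT$.
An isometric isomorphism $\Fone(\calG,\mu)\cong\Fone(\calH,\nu)$ also forces $\calG\cong\calH$.
\end{thmintro}

In particular, isometric isomorphisms of $I$-norm completions automatically preserve the involution.
For groups, the last assertion is Wendel's theorem, including the non-discrete and non-unimodular cases.

The main difficulty is that the algebra of a non-\'etale groupoid contains, in general, neither $C_0(\calG^{(0)})$ nor any element supported on a bisection.
We begin instead with the underlying Banach space.
The $I$-norm is the supremum of the $L^1$-norms over the source and range fibres.
We show that these \emph{fibre norms} correspond exactly to the connected components, in the norm topology, of the set of extreme points of the dual unit ball (Theorem~\ref{thm:components}).
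Every surjective linear isometry must therefore permute them.

The product is used in the remaining steps.
It distinguishes source fibres from range fibres (Proposition~\ref{prp:sides}), and it turns the $L^1$-space of each source fibre into a left module.
Adapting the idea of \cite{Wen52}, we identify the isometric maps between these modules with the arrows of the groupoid, up to scalars (Proposition~\ref{prp:Wendel}).
Finally, the topology is recovered from a family of upper semicontinuous functions (Proposition~\ref{prp:topology}).
Working with semicontinuity is what lets us treat non-Hausdorff groupoids.

For other exponents, we remove the ampleness assumption from \cite[Theorem~B]{GPT25}.

\begin{thmintro}[See Theorem~\ref{thm:etale} and Corollary~\ref{cor:etale}]
\label{thmB}
Let $p\in[1,\infty)\setminus\{2\}$.
Up to isometric isomorphism, each of $\Fp(\calG)$ and $\Fpast(\calG)$ is a complete invariant of a Hausdorff, \'etale groupoid $\calG$.
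\end{thmintro}

We prove both theorems for twisted groupoids, and we recover the twist as well.
The difference between their hypotheses cannot be avoided.

\begin{thmintro}[See Examples~\ref{exa:pair} and~\ref{exa:nonHausdorff}]
\label{thmC}
There are non-isomorphic groupoids $\calG$ and $\calH$ with Haar systems such that $\Fp(\calG)\cong\Fp(\calH)$ and $\Fpast(\calG)\cong\Fpast(\calH)$ isometrically for every $p\in(1,\infty)$.
One can take both groupoids to be compact, Hausdorff and principal.
One can also take both to be ample, with exactly one of them Hausdorff.
\end{thmintro}

Apart from \cite{GPT25} and \cite{GT22}, the closest earlier results concern topologically principal, Hausdorff, \'etale groupoids.
Choi, Gardella and Thiel \cite{CGT24} recovered these from $\Fp(\calG)$ by adapting Renault's Weyl groupoid \cite{Ren08}, and Hetland and Ortega \cite{HO23} added twists; the general theory of the twisted algebras is developed in \cite{BKM25}.
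Later work treats automorphisms in the ample case \cite{GPT25b}, embeddings in the effective case \cite{GG26}, and $\ell^1$-crossed products by discrete groups, which carry a different norm \cite{GR26}.
Outside the \'etale setting, Cordeiro \cite{Cor17} described the isomorphisms between the uncompleted algebras $C_c(\calG)$ of Hausdorff groupoids that are isometric for certain $L^1$-norms.
In Theorem~\ref{thmA}, preservation of the compactly supported functions is part of the conclusion.

Two further ideas are borrowed.
The use of extreme points of the dual ball to study isometries goes back to the Arens--Kelley proof of the Banach--Stone theorem \cite{AK47}.
The proof of Theorem~\ref{thmB} uses hermitian elements and Lamperti's theorem as in \cite{CGT24, GPT25}, but applies the latter over one unit at a time, so that no idempotents are needed.

Throughout, scalars are complex, and $E_1$ denotes the closed unit ball of a Banach space $E$.

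\section{Right translations and fibre modules}
\label{sec:translations}

This section shows that a twisted groupoid can be read off from its reduced $L^1$-operator algebra once the $L^1$-norms over the source fibres are known (Theorem~\ref{thm:fibrewise}).
After fixing notation, we recover the arrows in Proposition~\ref{prp:Wendel} and the topology in Proposition~\ref{prp:topology}.
Our references for groupoids are \cite{Ren80} and, in the non-Hausdorff case, \cite{KS02, Tu04}.

\begin{pgr}[Groupoids and Haar systems]
\label{pgr:groupoids}
Compact sets are not assumed to be Hausdorff.
A \emph{locally compact groupoid} is a nonempty topological groupoid $\calG$ in which every point has a compact Hausdorff neighbourhood, and whose unit space $X$ is Hausdorff.
Then $X$ is locally compact, and the closed sets $\calG_u=\sou^{-1}(u)$ and $\calG^u=\ran^{-1}(u)$ are locally compact and Hausdorff \cite[Section~2.1]{Tu04}.
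We put $\calG_u^v=\calG_u\cap\calG^v$.

For a Hausdorff open set $U\subseteq\calG$, we extend the functions in $C_c(U)$ by zero to $\calG$.
A \emph{Haar system} is a left invariant family of fully supported Radon measures $\mu^u$ on $\calG^u$ such that $u\mapsto\mu^u(w)=\int w\,d\mu^u$ is continuous for all such $U$ and all $w\in C_c(U)$.
The image of $\mu^u$ under inversion is denoted by $\mu_u$; these measures are right invariant.
If a fibre is not $\sigma$-compact, measurability and $L^\infty$ are understood in the usual local sense, so that $L^\infty$ is the dual of $L^1$.
\'Etale groupoids always carry the counting measures.
\end{pgr}

\begin{pgr}[Twists]
A \emph{twist} over $\calG$ is a topological groupoid $\Sigma$ with unit space $X$, together with a homomorphism $\Sigma\to\calG$ that is the identity on $X$ and is a locally trivial principal $\TT$-bundle, such that $(zx)(z'y)=zz'(xy)$ for $z,z'\in\TT$ and composable $x,y\in\Sigma$.
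An \emph{isomorphism of twists} is a $\TT$-equivariant isomorphism of topological groupoids.
It induces an isomorphism of the underlying groupoids.

We regard functions on $\calG$ as functions on $\Sigma$.
Using normalized Haar measure on $\TT$, we lift $\mu$ to a Haar system on $\Sigma$, again called $\mu$.
From now on,
\[
\bG=(\calG,\Sigma,\mu)\quad\text{and}\quad\bH=(\calH,\Omega,\nu)
\]
are locally compact groupoids with twists and Haar systems.
Their unit spaces are $X$ and $Y$.
\end{pgr}

\begin{pgr}[Convolution algebras]
\label{pgr:convolution}
A function $f$ on a $\TT$-invariant subset of $\Sigma$ is \emph{equivariant} if $f(zx)=\bar zf(x)$.
A \emph{chart} is the preimage in $\Sigma$ of a Hausdorff open subset of $\calG$.
An \emph{elementary function} on a chart $W$ is an equivariant element of $C_c(W)$, extended by zero.
The linear span $\calC(\bG)$ of all elementary functions is a $*$-algebra, with $f^*(x)=\overline{f(x^{-1})}$ and
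\[
(f*g)(x)=\int f(xy^{-1})g(y)\,d\mu_{\sou(x)}(y)=\int f(y)g(y^{-1}x)\,d\mu^{\ran(x)}(y).
\]
For the trivial twist $\TT\times\calG$ this is the usual convolution algebra of $\calG$, which equals $C_c(\calG)$ if $\calG$ is Hausdorff.

Since $\Sigma_u$ is closed and Hausdorff, the restriction $f_u$ of $f\in\calC(\bG)$ to $\Sigma_u$ is continuous and compactly supported.
Conversely, let $\xi\in C_c(\Sigma_u)$ be equivariant.
If its support lies in a chart $W$, then $\xi$ extends to an elementary function on $W$, by Tietze's theorem and averaging over $\TT$.
In general, a partition of unity on $\calG_u$ thus gives elementary functions $f_1,\dots,f_n$ with
\begin{equation}
\label{eq:decomposition}
\xi=\sum_j (f_j)_u\quad\text{and}\quad|\xi|=\sum_j|(f_j)_u|.
\end{equation}
The same remarks apply to the restrictions $f^u$ to $\Sigma^u$.
\end{pgr}

\begin{pgr}[Fibre norms and completions]
\label{pgr:norms}
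The \emph{fibre norms} are the seminorms
\[
N_u(f)=\int|f|\,d\mu_u\quad\text{and}\quad N^u(f)=\int|f|\,d\mu^u=N_u(f^*).
\]
If $f$ is elementary, they depend continuously on $u$.
The Banach $*$-algebra $\LI(\bG)$ is the completion of $\calC(\bG)$ in the norm $\|f\|_I=\sup_u\max\{N_u(f),N^u(f)\}$.

For $p\in[1,\infty)$, let $L^p_u$ be the space of equivariant elements of $L^p(\Sigma_u,\mu_u)$, and let $\pi_u(f)$ be left convolution by $f$ on $L^p_u$.
Put $\|f\|_{\lambda,p}=\sup_u\|\pi_u(f)\|$, which is at most $\|f\|_I$ by Schur's test.
The completions of $\calC(\bG)$ in the norms $\|f\|_{\lambda,p}$ and $\max\{\|f\|_{\lambda,p},\|f^*\|_{\lambda,p}\}$ are denoted by $\Fp(\bG)$ and $\Fpast(\bG)$.
\end{pgr}

Elements of $\calC(\bG)$ may be discontinuous.
The first part of the next lemma is a standard substitute for continuity; compare \cite{KS02, Tu04}.

\begin{lma}
\label{lma:limits}
Let $f\in\calC(\bG)$.
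\begin{enumerate}
\item If $(x_i)$ is a universal net in $\Sigma$ and $L$ is its set of limits, then $\lim_if(x_i)=\sum_{x\in L}f(x)$, and the sum has finitely many nonzero terms.
\item For $u\in X$, the kernel $(x,y)\mapsto f(xy^{-1})$ is continuous on $\Sigma_u\times\Sigma_u$.
If one variable is confined to a compact set, then the kernel vanishes unless the other lies in a fixed compact set.
\item If $K\subseteq\Sigma$ is compact, then $\sup_u\mu_u(K\cap\Sigma_u)<\infty$.
\end{enumerate}
\end{lma}
\begin{proof}
(1) We may assume that $f$ is elementary on $W$, with compact support $K\subseteq W$.
If $L$ meets $W$, it does so in a single point $x$, and $f(x_i)\to f(x)$.
Otherwise the net is eventually outside $K$, and both sides vanish.

(2) Let $(x_i,y_i)$ be a universal net in $\Sigma_u\times\Sigma_u$ converging to $(x,y)$.
If $x_iy_i^{-1}\to\sigma$, then $\sou(\sigma)=\ran(y)$ and $x_i\to\sigma y$.
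As $\Sigma_u$ is Hausdorff, $\sigma=xy^{-1}$.
Continuity now follows from (1).
For the second assertion, note that the set of composable pairs is closed, so that products of compact subsets of $\Sigma$ are compact.

(3) The indicator function of $K$ is dominated by a finite sum of absolute values of elementary functions $f_j$, and $u\mapsto N_u(f_j)$ belongs to $C_c(X)$.
\end{proof}

\begin{pgr}[Fibre modules]
\label{pgr:modules}
Write $E_u=L^1_u$, and $f\cdot\xi=\pi_u(f)\xi$ for $\xi\in E_u$.
Each $\sigma\in\Sigma$ defines a surjective isometry
\[
R_\sigma\colon E_{\ran(\sigma)}\to E_{\sou(\sigma)},\qquad(R_\sigma\xi)(x)=\xi(x\sigma^{-1}).
\]
It commutes with left convolution, and we have $R_{\sigma\tau}=R_\tau R_\sigma$ and $R_{z\sigma}=zR_\sigma$.

For $f\in\calC(\bG)$ and a finite complex Radon measure $\eta$ on $\Sigma_u$, put
\[
(f*\eta)(x)=\int f(xy^{-1})\,d\eta(y)\qquad(x\in\Sigma_u).
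\]
By Lemma~\ref{lma:limits}(2), the integrand, viewed as an element of $C_0(\Sigma_u)$, depends continuously on $x$.
Hence $f*\eta$ is continuous.
Moreover, if a bounded net $(\eta_i)$ converges weak* to $\eta$, then $f*\eta_i\to f*\eta$ uniformly on compact sets.
The same lemma shows that $y\mapsto R_yf_{\ran(y)}$ is a continuous map $\Sigma_u\to E_u$, bounded by $\sup_vN_v(f)$.
By Fubini's theorem,
\begin{equation}
\label{eq:Bochner}
f*\eta=\int R_yf_{\ran(y)}\,d\eta(y)\quad\text{in }E_u.
\end{equation}
Since $f\cdot\xi=f*(\xi\mu_u)$, this gives $\|f\cdot\xi\|\leq\sup_vN_v(f)\,\|\xi\|$.

There is a net $(e_i)$ of unit vectors in $E_u$ such that
\begin{equation}
\label{eq:pointmass}
f\cdot e_i\to f_u\quad\text{in $E_u$, for all }f\in\calC(\bG).
\end{equation}
Indeed, take $e_i=w_i\chi$.
Here $\chi$ is a continuous, equivariant function of modulus one near $\TT u$ with $\chi(u)=1$, and the $w_i\in C_c(\calG_u)$ are probability densities whose supports shrink to $u$.
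Then \eqref{eq:pointmass} follows from Lemma~\ref{lma:limits}(2).

Consequently $\|f\|_{\lambda,1}=\sup_uN_u(f)$.
Thus every $a\in\Fone(\bG)$ has restrictions $a_u\in E_u$, and $\|a\|=\sup_uN_u(a)$, where $N_u(a)=\|a_u\|$.
Each $E_u$ is a left $\Fone(\bG)$-module with $a\cdot b_u=(ab)_u$.
Uniform approximation of the integrand in \eqref{eq:Bochner} yields
\begin{equation}
\label{eq:module}
a\cdot\xi=\int R_ya_{\ran(y)}\,\xi(y)\,d\mu_u(y)\qquad(a\in\Fone(\bG),\ \xi\in E_u).
\end{equation}
\end{pgr}

Call a finite complex Radon measure $\eta$ on $\Sigma_u$ \emph{equivariant} if $\int\phi(zy)\,d\eta(y)=z\int\phi\,d\eta$ for all $\phi\in C_0(\Sigma_u)$ and $z\in\TT$.
The measures $\xi\mu_u$ with $\xi\in E_u$ are equivariant, and so are their weak* limits.

\begin{lma}
\label{lma:detect}
Let $\eta$ be an equivariant measure on $\Sigma_u$, let $\sigma\in\supp\eta$, and let $W$ be a chart containing $\sigma^{-1}$.
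Then $(f*\eta)(u)\neq0$ for some elementary function $f$ on $W$.
In particular, an equivariant measure $\eta$ is determined by the functions $f*\eta$ for $f\in\calC(\bG)$.
\end{lma}
\begin{proof}
Choose $\phi\in C_c(\Sigma_u\cap W^{-1})$ with $\int\phi\,d\eta\neq0$.
Replacing $\phi(y)$ by $\int_\TT\bar z\phi(zy)\,dz$ does not change this integral, and makes $x\mapsto\phi(x^{-1})$ an equivariant function on $\Sigma^u$.
Extend that function to an elementary function $f$ on $W$.
Then $(f*\eta)(u)=\int\phi\,d\eta$.
\end{proof}

For groups, the following result is due to Wendel \cite{Wen52}, from whom we take the weak* limit argument.

\begin{prp}
\label{prp:Wendel}
Let $u,v\in X$, and let $T\colon E_v\to E_u$ be a linear isometry that commutes with the left action of $\calC(\bG)$.
Then $T=R_\sigma$ for a unique $\sigma\in\Sigma_u^v$.
\end{prp}
\begin{proof}
Take $(e_i)$ in $E_v$ as in \eqref{eq:pointmass}.
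After passing to a subnet, the measures $(Te_i)\mu_u$ converge weak* to an equivariant measure $\eta$.
For $f\in\calC(\bG)$, the functions $f\cdot Te_i=T(f\cdot e_i)$ converge to $f*\eta$ uniformly on compact sets, and to $Tf_v$ in norm.
Hence
\begin{equation}
\label{eq:T}
Tf_v=f*\eta.
\end{equation}
In particular $\eta\neq0$.

Let $\sigma\in\supp\eta$.
If $\ran(\sigma)\neq v$, then $\sigma^{-1}$ lies in a chart disjoint from $\Sigma_v$.
Lemma~\ref{lma:detect} then gives $f$ with $f_v=0$ and $(f*\eta)(u)\neq0$.
This contradicts \eqref{eq:T}, because $f*\eta$ is continuous and $\mu_u$ has full support.
Thus $\supp\eta\subseteq\Sigma_u^v$.

Suppose that $\sigma_1,\sigma_2\in\supp\eta$ lie in different $\TT$-orbits.
Since $\calG_v$ is Hausdorff, there are charts $W_j\ni\sigma_j^{-1}$ with $W_1\cap W_2\cap\Sigma_v=\emptyset$.
Choose elementary functions $f_j$ on $W_j$ with $(f_j*\eta)(u)\neq0$.
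Two $L^1$-functions $\xi,\zeta$ satisfy $\xi\zeta=0$ if and only if
\[
\|\xi+\zeta\|+\|\xi-\zeta\|=2\|\xi\|+2\|\zeta\|,
\]
so $T$ preserves this relation.
As $(f_1)_v(f_2)_v=0$, the continuous function $(f_1*\eta)(f_2*\eta)$ vanishes almost everywhere, hence everywhere.
This is false at $u$.

So $\eta$ is supported on a single orbit $\TT\sigma$, and \eqref{eq:T} gives $T=cR_\sigma$ for a scalar $c$.
Then $|c|=1$ and $T=R_{c\sigma}$.
For uniqueness, note that $(R_\sigma f_v)(u)=f(\sigma^{-1})$, and that $\calC(\bG)$ separates the points of $\Sigma_v$.
\end{proof}

To describe the topology of $\Sigma$, define for $a,b\in\Fone(\bG)$ the function
\[
D_{a,b}\colon\Sigma\to[0,\infty),\qquad D_{a,b}(\sigma)=\big\|R_\sigma a_{\ran(\sigma)}-b_{\sou(\sigma)}\big\|.
\]

\begin{prp}
\label{prp:topology}
The following statements hold.
\begin{enumerate}
\item Each $D_{a,b}$ is upper semicontinuous.
Each function $u\mapsto N_u(a)$ is upper semicontinuous and vanishes at infinity.
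\item Let $(\sigma_i)$ be a net in $\Sigma$, and let $\sigma\in\Sigma$.
If $\sou(\sigma_i)\to\sou(\sigma)$ and $\limsup_iD_{a,b}(\sigma_i)\leq D_{a,b}(\sigma)$ for all $a,b$, then $\sigma_i\to\sigma$.
\end{enumerate}
\end{prp}
\begin{proof}
(1) The assertions pass to uniform limits, so it suffices to consider elements $f,g\in\calC(\bG)$.
For these, vanishing at infinity is clear.

\medskip
\textbf{Claim:} \emph{If $D_{f,g}(\sigma)=0$, then $D_{f,g}(\tau)\to0$ as $\tau\to\sigma$.}
We have $f(x\sigma^{-1})=g(x)$ for all $x\in\Sigma_{\sou(\sigma)}$.
For $\tau$ in a compact neighbourhood of $\sigma$, the functions $R_\tau f_{\ran(\tau)}-g_{\sou(\tau)}$ vanish outside a fixed compact subset of $\Sigma$.
By Lemma~\ref{lma:limits}(3), it is enough to show that their supremum norms tend to zero.
If not, there are $\varepsilon>0$ and a universal net $(\tau_i,x_i)$ with
\[
\tau_i\to\sigma,\qquad\sou(x_i)=\sou(\tau_i),\qquad|f(x_i\tau_i^{-1})-g(x_i)|\geq\varepsilon.
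\]
The set $L$ of limits of $(x_i)$ lies in $\Sigma_{\sou(\sigma)}$, and the set of limits of $(x_i\tau_i^{-1})$ is $L\sigma^{-1}$.
By Lemma~\ref{lma:limits}(1), the differences $f(x_i\tau_i^{-1})-g(x_i)$ converge to $\sum_{x\in L}(f(x\sigma^{-1})-g(x))=0$.
This contradiction proves the claim.
\medskip

Fix $u\in X$, and decompose $f_u$ as in \eqref{eq:decomposition}.
Put $g=f-\sum_jf_j$.
The claim, applied to $D_{0,g}$ at $u$, shows that $N_v(g)\to0$ as $v\to u$.
Therefore
\[
\limsup_{v\to u}N_v(f)\leq\sum_jN_u(f_j)=N_u(f).
\]
Now let $f,g$ and $\sigma$ be arbitrary, and choose $g'\in\calC(\bG)$ with $D_{f,g'}(\sigma)=0$.
Since $D_{f,g}(\tau)\leq D_{f,g'}(\tau)+N_{\sou(\tau)}(g'-g)$, we obtain
\[
\limsup_{\tau\to\sigma}D_{f,g}(\tau)\leq N_{\sou(\sigma)}(g'-g)=D_{f,g}(\sigma).
\]

(2) Let $W$ be a chart containing $\sigma$.
Choose charts $U\ni\ran(\sigma)$ and $V\ni\sigma$ with $U^{-1}V\subseteq W$, and a nonzero equivariant $\xi\in C_c(\Sigma_{\sou(\sigma)})$ supported in $V\cap U\sigma$.
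Extend $\xi$ to an elementary function $g$ on $V$, and $R_\sigma^{-1}\xi$ to an elementary function $f$ on $U$.
Then $D_{f,g}(\sigma)=0$, so $D_{f,g}(\sigma_i)\to0$.

If $\sigma_i\notin W$, no $x$ satisfies both $x\in V$ and $x\sigma_i^{-1}\in U$, and therefore $D_{f,g}(\sigma_i)\geq N_{\sou(\sigma_i)}(g)$.
Since $N_{\sou(\sigma_i)}(g)\to\|\xi\|>0$, the net is eventually in $W$.
As $W$ was arbitrary, the image of $(\sigma_i)$ in $\calG$ converges to the image of $\sigma$.
By local triviality, we can eventually write $\sigma_i=z_i\tau_i$ with $z_i\in\TT$ and $\tau_i\to\sigma$.
Using (1), we get
\[
|z_i-1|\,N_{\sou(\sigma_i)}(g)\leq D_{f,g}(\tau_i)+D_{f,g}(\sigma_i)\to0.
\]
Thus $z_i\to1$ and $\sigma_i\to\sigma$.
\end{proof}

\begin{thm}
\label{thm:fibrewise}
Let $\Phi\colon\Fone(\bG)\to\Fone(\bH)$ be an algebra isomorphism, and let $h\colon X\to Y$ be a bijection with $N_{h(u)}\circ\Phi=N_u$ for all $u\in X$.
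Then $h$ extends to an isomorphism of twists $\psi\colon\Sigma\to\Omega$ such that
\begin{equation}
\label{eq:pushforward}
\Phi(a)_{\psi(u)}\,\nu_{\psi(u)}=\psi_*(a_u\mu_u)\qquad(a\in\Fone(\bG),\ u\in X).
\end{equation}
\end{thm}
\begin{proof}
We first show that $h$ is a homeomorphism.
Let $u_i\to u$, and let $f$ be elementary with $N_u(f)>1$.
Then $h(u_i)$ eventually lies in $\{y\in Y:N_y(\Phi(f))\geq1\}$, which is compact by Proposition~\ref{prp:topology}(1).
Every cluster point $h(v)$ of $(h(u_i))$ therefore satisfies $N_v(f)\geq1$.
If $v\neq u$, we could have chosen $f$ with $N_v(f)=0$.
So $h(u)$ is the only cluster point, and $h(u_i)\to h(u)$.
The same argument applies to $h^{-1}$.

The assignment $a_u\mapsto\Phi(a)_{h(u)}$ extends to a surjective isometry $U_u\colon E_u\to E_{h(u)}$, and $U_u(a\cdot\xi)=\Phi(a)\cdot U_u\xi$.
By Proposition~\ref{prp:Wendel}, for each $\sigma\in\Sigma_u^v$ there is a unique $\psi(\sigma)\in\Omega_{h(u)}^{h(v)}$ with
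\[
R_{\psi(\sigma)}=U_uR_\sigma U_v^{-1}.
\]
By uniqueness, $\psi$ is a $\TT$-equivariant groupoid homomorphism extending $h$, and the same construction for $\Phi^{-1}$ gives its inverse.
Since $D_{\Phi(a),\Phi(b)}\circ\psi=D_{a,b}$, Proposition~\ref{prp:topology} shows that $\psi$ and $\psi^{-1}$ are continuous.

Let $\xi\in E_u$ and $g\in\calC(\bH)$.
Applying $U_u$ to \eqref{eq:module} with $a=\Phi^{-1}(g)$, and then using \eqref{eq:Bochner}, we get
\[
g*\big((U_u\xi)\nu_{h(u)}\big)=U_u(a\cdot\xi)=\int R_{\psi(y)}g_{\ran(\psi(y))}\,\xi(y)\,d\mu_u(y)=g*\psi_*(\xi\mu_u).
\]
The outer terms are continuous functions, so they agree everywhere.
Lemma~\ref{lma:detect} gives $(U_u\xi)\nu_{h(u)}=\psi_*(\xi\mu_u)$, which proves \eqref{eq:pushforward}.
\end{proof}

\section{Fibre norms and extreme points}
\label{sec:extreme}

We now show that the fibre norms are determined by the Banach space structure alone (Corollary~\ref{cor:permute}).
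The key step is Lemma~\ref{lma:concentrated}, which says that a fibre norm cannot be dominated by an average of the others.

\begin{pgr}[Functionals on a fibre]
\label{pgr:functionals}
In this section, $A$ is either $\LI(\bG)$ or $\Fone(\bG)$.
In the first case, let $J$ be the disjoint union of two copies of $X$, indexing the seminorms $N_u$ and $N^u$ respectively.
In the second case, let $J=X$ index the seminorms $N_u$.
We write $N_t$ for the seminorm with index $t\in J$, and we call these the fibre norms of $A$.
For $a\in A$, the function $t\mapsto N_t(a)$ has supremum $\|a\|$.
It is upper semicontinuous and vanishes at infinity, by Proposition~\ref{prp:topology}(1) and the identity $N^u(a)=N_u(a^*)$.

Put
\[
B_t=\{\varphi\in A^*:|\varphi(a)|\leq N_t(a)\text{ for all }a\in A\}\quad\text{and}\quad S_t=\ext(B_t).
\]
By the Hahn--Banach and Krein--Milman theorems,
\begin{equation}
\label{eq:norming}
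N_t(a)=\sup_{\varphi\in S_t}|\varphi(a)|.
\end{equation}
Suppose that $t$ is the index of $N_u$.
The contraction $A\to E_u$ has dense range, so its adjoint identifies the unit ball of $E_u^*$ with $B_t$.
Hence $S_t$ consists of the functionals
\[
a\mapsto\int a_u\,\bar\theta\,d\mu_u,
\]
where $\theta$ is a measurable, equivariant function of modulus one on $\Sigma_u$.
Two such functions differ by a factor $e^{ig}$, with $g$ bounded, real and measurable on $\calG_u$.
Thus $S_t$ is path connected in the norm topology.
The same holds for the index of $N^u$.

We say that a positive Radon measure $m$ on $J$ \emph{dominates} $\varphi\in A^*$ if $m(J)\leq1$ and
\[
|\varphi(a)|\leq\int_JN_t(a)\,dm(t)\qquad(a\in A).
\]
\end{pgr}

\begin{lma}
\label{lma:dominate}
Every element of $A_1^*$ is dominated by some measure, and $\ext(A_1^*)\subseteq\bigcup_tS_t$.
\end{lma}
\begin{proof}
Let $J\cup\{\infty\}$ be the one-point compactification, and put $B_\infty=\{0\}$.
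By upper semicontinuity, $Z=\{(t,\varphi):\varphi\in B_t\}$ is closed in $(J\cup\{\infty\})\times A_1^*$ for the weak* topology, so it is compact.
Its projection $K=\bigcup_{t\in J}B_t$ is weak* compact, balanced and norming.
Hence the weak* closed convex hull of $K$ is $A_1^*$.
By Milman's converse to the Krein--Milman theorem, an extreme point of $A_1^*$ lies in some $B_t$, and then it lies in $S_t$.

The weak* integrals $\int_Z\varphi\,dP(t,\varphi)$, for Radon probability measures $P$ on $Z$, form a weak* compact, convex set containing $K$.
So every element of $A_1^*$ is such an integral.
It is dominated by the restriction to $J$ of the first marginal of $P$.
\end{proof}

\begin{lma}
\label{lma:concentrated}
If $m$ dominates an element of $S_t$, then $m$ is concentrated on $\{t'\in J:N_{t'}=N_t\}$.
\end{lma}
\begin{proof}
By symmetry, we may assume that $t$ is the index of $N_u$.
Let $\varphi\in S_t$ be dominated by $m$, and let $\theta$ be as in Paragraph~\ref{pgr:functionals}.
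Let $m_\sou$ and $m_\ran$ be the parts of $m$ on the two copies of $X$, with $m_\ran=0$ if $A=\Fone(\bG)$.

Let $U\subseteq\calG$ be open and Hausdorff, and let $0\leq w\in C_c(U)$.
We can approximate $\theta$ in $L^1(w\mu_u)$ by elementary functions $g$ on the chart over $U$ with $|g|\leq1$.
Applying the domination inequality to the pointwise products $wg$ and passing to the limit, we obtain
\begin{equation}
\label{eq:dom1}
\mu_u(w)\leq\int\mu_v(w)\,dm_\sou(v)+\int\mu^v(w)\,dm_\ran(v).
\end{equation}
By additivity, this holds on the cone $\mathcal P$ of finite sums of such functions $w$.
Note that $\mathcal P$ is stable under $w\mapsto\check w$, where $\check w(x)=w(x^{-1})$.

The functions $k\in C_c(X)$ with $0\leq k\leq1$ and $k(u)=1$ form a downward directed family with infimum $1_{\{u\}}$.
We replace $w$ by $(k\circ\sou)w$ in \eqref{eq:dom1} and take the infimum over $k$.
Radon integrals commute with directed infima of nonnegative, compactly supported, upper semicontinuous functions.
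With $c=1-m_\sou(\{u\})$, we therefore get
\begin{equation}
\label{eq:dom2}
c\,\mu_u(w)\leq\int\mu^v(w1_{\calG_u})\,dm_\ran(v)\qquad(w\in\mathcal P).
\end{equation}

If $c=0$, then $m$ is the point mass at $t$, and we are done.
Assume that $c>0$.
By \eqref{eq:dom2}, some $\calG_u^v$ has a compact subset of positive $\mu^v$-measure.
By left invariance, $\Gamma=\calG_u^u$ has a compact subset of positive $\mu^u$-measure.
Replacing $w$ by $(k\circ\ran)w$ in \eqref{eq:dom2} and taking the infimum again gives
\[
c\,\mu_u(w1_\Gamma)\leq m_\ran(\{u\})\,\mu^u(w1_\Gamma).
\]
Choose $w=\check w$ with $\mu^u(w1_\Gamma)>0$.
Then $\mu_u(w1_\Gamma)=\mu^u(w1_\Gamma)$, and so $m_\ran(\{u\})\geq c$.
Since $m(J)\leq1$, the measure $m$ is concentrated on the two copies of $u$, and $m_\ran(\{u\})=c$.

It remains to show that $N^u=N_u$.
Inequality \eqref{eq:dom2} now gives
\[
\mu_u(w)\leq\mu^u(w1_\Gamma)\leq\mu^u(w)\qquad(w\in\mathcal P).
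\]
Applying this to $\check w$ yields $\mu^u(w)\leq\mu_u(w)$, so equality holds throughout.
Since $\Gamma$ is closed and $\mu^u$ has full support, it follows that $\calG^u=\Gamma=\calG_u$ and $\mu^u=\mu_u$.
\end{proof}

\begin{thm}
\label{thm:components}
The connected components of $\ext(A_1^*)$ in the norm topology are exactly the sets $S_t$, for $t\in J$.
\end{thm}
\begin{proof}
Let $\varphi\in S_t$, and suppose that $\varphi=\frac12(\varphi_1+\varphi_2)$ with $\varphi_j\in A_1^*$.
Choose $m_j$ dominating $\varphi_j$.
Then $\frac12(m_1+m_2)$ dominates $\varphi$.
By Lemma~\ref{lma:concentrated}, each $m_j$ is concentrated where $N_{t'}=N_t$.
Thus $\varphi_j\in B_t$, and hence $\varphi_1=\varphi_2=\varphi$.
With Lemma~\ref{lma:dominate}, this shows that
\[
\ext(A_1^*)=\bigcup_{t\in J}S_t.
\]
In particular, the elements of $S_t$ have norm one, and $S_t=B_t\cap\ext(A_1^*)$ is relatively closed.

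If $\varphi\in S_t\cap S_{t'}$, then the point mass at $t'$ dominates $\varphi$.
Lemma~\ref{lma:concentrated} gives $N_t=N_{t'}$, and so $S_t=S_{t'}$.
The sets $S_t$ therefore partition $\ext(A_1^*)$ into relatively closed, connected subsets.
It suffices to show that this partition is locally finite, since its members are then also relatively open.

Let $t$ and $t'$ be the indices of $N_u$ and $N_v$, with $u\neq v$.
Choose $k\in C_c(X)$ with $0\leq k\leq1$, $k(u)=1$ and $k(v)=0$.
Pointwise multiplication by $k\circ\sou$ defines a contraction $M$ on $A$.
For $\varphi\in S_t$ and $\varphi'\in S_{t'}$ we have $(\varphi-\varphi')\circ M=\varphi$, and therefore $\|\varphi-\varphi'\|\geq1$.
The same holds for $N^u$ and $N^v$, using $k\circ\ran$.
Hence an open ball of radius $\frac12$ meets $S_t$ for at most two indices $t$.
\end{proof}

\begin{cor}
\label{cor:permute}
Let $\Phi$ be a surjective linear isometry $\LI(\bG)\to\LI(\bH)$ or $\Fone(\bG)\to\Fone(\bH)$.
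Then $N\mapsto N\circ\Phi$ is a bijection from the set of fibre norms of the target onto the set of fibre norms of the domain.
\end{cor}
\begin{proof}
The adjoint of $\Phi$ restricts to a norm homeomorphism between the sets of extreme points of the dual balls.
Now apply Theorem~\ref{thm:components} and \eqref{eq:norming}.
\end{proof}

\section{Reconstructing locally compact groupoids}
\label{sec:reconstruction}

We combine the two preceding sections to prove Theorem~\ref{thmA}.
The result for $\Fone(\bG)$ is immediate.
For $\LI(\bG)$, we must also separate source fibres from range fibres (Proposition~\ref{prp:sides}) and then compare the Haar systems (Theorem~\ref{thm:LI}).

\begin{thm}
\label{thm:F1}
For every isometric isomorphism $\Phi\colon\Fone(\bG)\to\Fone(\bH)$, there is an isomorphism of twists $\psi\colon\Sigma\to\Omega$ satisfying \eqref{eq:pushforward}.
In particular, $\calG\cong\calH$.
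\end{thm}
\begin{proof}
The seminorms $N_u$ have pairwise distinct kernels.
So Corollary~\ref{cor:permute} provides the bijection $h$ required in Theorem~\ref{thm:fibrewise}.
\end{proof}

\begin{pgr}[Fixed units]
\label{pgr:fixed}
An element $a\in\LI(\bG)$ has restrictions $a_u\in L^1(\Sigma_u,\mu_u)$ and $a^u\in L^1(\Sigma^u,\mu^u)$.
Since
\begin{equation}
\label{eq:leftideal}
N_u(ab)\leq\sup_vN_v(a)\,N_u(b),
\end{equation}
the kernel of $N_u$ is a left ideal.
Taking adjoints, the kernel of $N^u$ is a right ideal.

Call $u$ \emph{fixed} if $\calG_u=\calG^u$.
If $u$ is not fixed, there is an elementary function $g$ with $g_u\neq0$ and $g^u=0$.
Then $N_u(g^*)=0$, whereas $(g^**g)(u)=\int|g|^2\,d\mu_u>0$.
Hence neither $\ker N_u$ nor its adjoint $\ker N^u$ is a two-sided ideal.

If $u$ is fixed, then $\calG_u$ is a locally compact group and $\mu^u=\Delta_u\mu_u$, where $\Delta_u$ is its modular function.
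In this case $a_u=a^u$ almost everywhere for each $a\in\LI(\bG)$, as one sees from an approximating sequence in $\calC(\bG)$ that converges almost everywhere on $\Sigma_u$.
Thus $\ker N_u=\ker N^u$.
Moreover, $E_u$ is the Banach algebra $\Fone(\calG_u,\Sigma_u,\mu^u)$.
The maps $a\mapsto a_u$ and $a\mapsto\Delta_ua_u$ are homomorphisms $\LI(\bG)\to E_u$ with dense range, and $\|\Delta_ua_u\|=N^u(a)$.
\end{pgr}

\begin{prp}
\label{prp:sides}
Let $\Phi\colon\LI(\bG)\to\LI(\bH)$ be an isometric isomorphism.
Then there are bijections $h,h'\colon X\to Y$ such that $N_{h(u)}\circ\Phi=N_u$ and $N^{h'(u)}\circ\Phi=N^u$ for all $u\in X$.
\end{prp}
\begin{proof}
Let $u\in X$.
We claim that $N_u=N_v\circ\Phi$ for some $v\in Y$.
If not, Corollary~\ref{cor:permute} gives $v\in Y$ with
\[
N_u=N^v\circ\Phi\quad\text{and}\quad N^v\neq N_v.
\]
The kernels of $N_u$ and $N^v$ are then two-sided ideals, so $u$ and $v$ are fixed.
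The fibre norm $N_v\circ\Phi$ differs from $N_u$ but has the same kernel.
By Paragraph~\ref{pgr:fixed}, it belongs to a fixed unit $u'$ with $\ker N_{u'}=\ker N_u$.
Thus $u'=u$, and
\[
N_v\circ\Phi=N^u.
\]

Since $N_u=N^v\circ\Phi$, the assignment $a_u\mapsto\Delta_v\Phi(a)_v$ extends to an isometric algebra isomorphism $E_u\to E_v$.
Theorem~\ref{thm:fibrewise}, applied to the groups $\calG_u$ and $\calH_v$, gives an isomorphism of twists $\psi\colon\Sigma_u\to\Omega_v$ with
\[
\Delta_v\Phi(a)_v\,\nu_v=\psi_*(a_u\mu_u).
\]
Isomorphisms of locally compact groups preserve the modular function, so $\Delta_v\circ\psi=\Delta_u$.
For all $f\in\calC(\bG)$, it follows that
\[
\int|f|\Delta_u\,d\mu_u=N^u(f)=N_v(\Phi(f))=\int|f|\Delta_u^{-1}\,d\mu_u.
\]
Hence $\Delta_u=1$, and therefore $\Delta_v=1$.
This contradicts $N^v\neq N_v$ and proves the claim.

The claim for $\Phi$ and for $\Phi^{-1}$ yields the bijection $h$.
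To obtain $h'$, apply this result to the isometric isomorphism $a\mapsto\Phi(a^*)^*$.
\end{proof}

\begin{pgr}[Elements represented by functions]
\label{pgr:represented}
A function $F$ on $\Sigma$ \emph{represents} $a\in\LI(\bG)$ if some sequence in $\calC(\bG)$ converges to $a$ in norm and to $F$ uniformly.
Then the restrictions of $F$ to $\Sigma_u$ and $\Sigma^u$ are continuous representatives of $a_u$ and $a^u$.

For $f,g\in\calC(\bG)$, both $\|f*g\|_\infty$ and $\|g*f\|_\infty$ are at most $\|f\|_\infty\|g\|_I$.
So for $a\in\LI(\bG)$, the products $fa$ and $af$ are represented by
\[
x\mapsto\int f(xy^{-1})a_{\sou(x)}(y)\,d\mu_{\sou(x)}(y)
\quad\text{and}\quad
x\mapsto\int a^{\ran(x)}(y)f(y^{-1}x)\,d\mu^{\ran(x)}(y).
\]

It follows that $a$ is determined by its restrictions to the source fibres.
Indeed, if all $a_u$ vanish, then so do all $(af)_u$, by \eqref{eq:leftideal}.
The second function above is then zero.
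Evaluating it at a unit $u$ and varying $f$ gives $a^u=0$.
Thus $a=0$.
\end{pgr}

\begin{thm}
\label{thm:LI}
Let $\psi\colon\Sigma\to\Omega$ be an isomorphism of twists, and let $\rho\colon X\to(0,\infty)$ be continuous, with
\[
\rho\circ\ran=\rho\circ\sou\quad\text{and}\quad\psi_*\mu^u=\rho(u)\,\nu^{\psi(u)}\quad(u\in X).
\]
Then the formula
\begin{equation}
\label{eq:standard}
\Phi(f)(\psi(x))=\rho(\ran(x))f(x)\qquad(f\in\calC(\bG),\ x\in\Sigma)
\end{equation}
defines an isometric $*$-isomorphism $\Phi\colon\LI(\bG)\to\LI(\bH)$.
Conversely, every isometric algebra isomorphism $\LI(\bG)\to\LI(\bH)$ is of this form.
\end{thm}
\begin{proof}
Formula \eqref{eq:standard} defines a bijection $\calC(\bG)\to\calC(\bH)$.
By a change of variables, it preserves the product, the involution and the fibre norms.
This proves the first assertion.

Conversely, let $\Phi$ be an isometric isomorphism, and let $h,h'$ be as in Proposition~\ref{prp:sides}.
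Then $\Phi$ preserves the seminorm $\sup_uN_u$, so it induces an isomorphism $\Fone(\bG)\to\Fone(\bH)$ to which Theorem~\ref{thm:fibrewise} applies.
We use the resulting $\psi$ to identify $\Omega$ with $\Sigma$.
Thus $\mu$ and $\nu$ are Haar systems on the same groupoid, and
\begin{equation}
\label{eq:same}
\Phi(a)_u\,\nu_u=a_u\,\mu_u\qquad(a\in\LI(\bG),\ u\in X).
\end{equation}

For $f\in\calC(\bG)$ and $g\in\calC(\bH)$, consider $a=f\,\Phi^{-1}(g)$.
By Paragraph~\ref{pgr:represented}, both $a$ and $\Phi(a)=\Phi(f)g$ are represented by functions, say $F$ and $F'$.
From \eqref{eq:same}, applied to $\Phi^{-1}(g)$ and to $a$, we get
\begin{equation}
\label{eq:FF}
F(x)=\int f(xy^{-1})g(y)\,d\nu_{\sou(x)}(y)\quad\text{and}\quad F\mu_u=F'\nu_u.
\end{equation}
Given $x\in\Sigma$ and a chart $W\ni x$, we can arrange that $F(x)\neq0$ and that $F$ vanishes outside $W$.
To do so, take charts $U\ni x$ and $V\ni\sou(x)$ with $UV\subseteq W$, and an elementary $f$ on $U$ with $f(x)\neq0$.
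The function $y\mapsto f(xy^{-1})$ is continuous on $\Sigma_{\sou(x)}$ and nonzero at $\sou(x)$.
Hence some elementary $g$ on $V$ gives $F(x)\neq0$.

\medskip
\textbf{Claim 1:} \emph{There is a function $\rho\colon X\to(0,\infty)$ such that, for every $u$, the function $\rho\circ\ran$ is continuous on $\Sigma_u$ and $\mu_u=(\rho\circ\ran)\nu_u$.}
On the open subset of $\Sigma_u$ where $F\neq0$, the measure $\mu_u$ has the continuous density $F'/F$ with respect to $\nu_u$.
These sets cover $\Sigma_u$ as $f$ and $g$ vary.
Continuous densities are unique, because $\nu_u$ has full support.
So $\mu_u=\rho_u\nu_u$ for a continuous function $\rho_u\geq0$.
By symmetry, $\nu_u$ also has a continuous density with respect to $\mu_u$, and hence $\rho_u>0$ everywhere.
Right invariance of both systems gives $\rho_{\sou(y)}(xy)=\rho_{\ran(y)}(x)$ for composable $x,y$.
Taking $x=\ran(y)$ proves the claim, with $\rho(v)=\rho_v(v)$.

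\medskip
\textbf{Claim 2:} \emph{We have $\rho\circ\ran=\rho\circ\sou$, and $\rho$ is continuous.}
By Claim~1 and \eqref{eq:FF}, we have $F'=(\rho\circ\ran)F$ at every point of $\Sigma$.
Applying inversion to Claim~1 shows that $\rho\circ\sou$ is continuous on $\Sigma^u$ and that $\mu^u=(\rho\circ\sou)\nu^u$.
The identity $N^{h'(u)}(\Phi(a))=N^u(a)$ therefore reads
\[
\rho(h'(u))\int|F|\,d\nu^{h'(u)}=\int|F|\,(\rho\circ\sou)\,d\nu^u.
\]
If $h'(u)\neq u$, we could choose $F$ nonzero at $u$ and zero on $\Sigma^{h'(u)}$, which is impossible.
Hence $h'(u)=u$, and
\[
\int|F|\,\big(\rho\circ\sou-\rho(u)\big)\,d\nu^u=0.
\]
Suppose that $\rho(\sou(x))\neq\rho(u)$ for some $x\in\Sigma^u$.
Then $\rho\circ\sou-\rho(u)$ has a constant, strict sign on $W\cap\Sigma^u$ for some chart $W\ni x$.
Choosing $F$ nonzero at $x$ and zero outside $W$ gives a contradiction.
Thus $\rho\circ\ran=\rho\circ\sou$ and $\mu^u=\rho(u)\nu^u$.
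Locally, $\rho(u)=\mu^u(|f|)/\nu^u(|f|)$ for a suitable elementary $f$, so $\rho$ is continuous.
\medskip

By the first assertion, $\psi$ and $\rho$ define an isometric isomorphism $\Psi$, and $\Psi$ satisfies \eqref{eq:same} as well.
Hence $\Phi(a)$ and $\Psi(a)$ agree on all source fibres for each $a\in\LI(\bG)$.
Paragraph~\ref{pgr:represented} gives $\Phi=\Psi$.
\end{proof}

The isomorphisms between the trivial twists $\TT\times\calG$ and $\TT\times\calH$ are the maps $(z,x)\mapsto(c(x)z,\alpha(x))$, where $\alpha\colon\calG\to\calH$ is an isomorphism and $c\colon\calG\to\TT$ is a continuous homomorphism.
So Theorems~\ref{thm:F1} and~\ref{thm:LI} prove Theorem~\ref{thmA}.
Since counting measures are preserved by every isomorphism, we also obtain the following extension of \cite[Theorem~A]{GPT25}.

\begin{cor}
Let $\calG$ and $\calH$ be \'etale groupoids, not necessarily Hausdorff.
Then $\calG\cong\calH$ if and only if $\LI(\calG)\cong\LI(\calH)$ isometrically, if and only if $\Fone(\calG)\cong\Fone(\calH)$ isometrically.
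\end{cor}

For non-\'etale groupoids the Haar system carries additional information.
In the case of a flow, it records the time parameter.

\begin{cor}
Let $\RR$ act continuously on locally compact Hausdorff spaces $X$ and $Y$, and assume that $X$ has a dense orbit.
Equip the transformation groupoids with the Haar systems given by Lebesgue measure.
Then $\LI(\RR\ltimes X)\cong\LI(\RR\ltimes Y)$ isometrically if and only if there are a homeomorphism $h\colon X\to Y$ and a real number $c\neq0$ such that $h(t\cdot x)=(ct)\cdot h(x)$ for all $t$ and $x$.
\end{cor}
\begin{proof}
We write $(t,x)$ for the arrow from $x$ to $t\cdot x$.
Given $h$ and $c$, apply Theorem~\ref{thmA} to $\alpha(t,x)=(ct,h(x))$.

Conversely, let $\alpha$ be as in Theorem~\ref{thmA}, and write $\alpha(t,x)=(\kappa(t,x),h(x))$.
Each $\kappa(\cdot,x)$ is a homeomorphism of $\RR$ that fixes $0$ and scales Lebesgue measure by a constant.
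So $\kappa(t,x)=c(x)t$, where $c=\kappa(1,\cdot)$ is continuous and nowhere zero.
Multiplicativity of $\alpha$ gives $c(t\cdot x)=c(x)$.
As there is a dense orbit, $c$ is constant.
\end{proof}

\section{Pseudofunction algebras of \'etale groupoids}
\label{sec:etale}

We now prove Theorem~\ref{thmB}, for a class of completions that includes both $\Fp(\bG)$ and $\Fpast(\bG)$.
We then give the two examples that make up Theorem~\ref{thmC}.
Until those examples, $\calG$ and $\calH$ are Hausdorff and \'etale.

We use the Banach--Lamperti theorem \cite{Lam58} in the following form.
For $p\in[1,\infty)\setminus\{2\}$, a surjective linear isometry between two $\ell^p$-spaces maps each standard basis vector to a unimodular multiple of a standard basis vector.

\begin{dfn}
Let $p\in[1,\infty)$.
A \emph{$p$-reduced completion} of $\calC(\bG)$ is its completion $A$ in a submultiplicative norm with $\|f\|_{\lambda,p}\leq\|f\|\leq\|f\|_I$, such that the canonical map $A\to\Fp(\bG)$ is injective.
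\end{dfn}

\begin{pgr}[Elements as functions]
For $\sigma\in\Sigma$, let $\delta_\sigma$ be the equivariant function supported on $\TT\sigma$ with $\delta_\sigma(\sigma)=1$.
Choosing one $\sigma$ over each point of $\calG_u$ identifies $L^p_u$ with $\ell^p(\calG_u)$.
For $f\in\calC(\bG)$ we have
\begin{equation}
\label{eq:matrix}
(\pi_u(f)\delta_\tau)(x)=f(x\tau^{-1})\qquad(x,\tau\in\Sigma_u).
\end{equation}
Hence $\|f\|_\infty\leq\|f\|_{\lambda,p}$, and the inclusion of $\calC(\bG)$ extends to a contraction $j\colon\Fp(\bG)\to C_0(\Sigma)$.
Formula \eqref{eq:matrix} persists for $a\in\Fp(\bG)$, with $j(a)$ on the right, so $j$ is injective.
We thus regard the elements of a $p$-reduced completion $A$ as functions on $\Sigma$.

The algebra $\Fpast(\bG)$ is a $p$-reduced completion.
Indeed, if $a$ maps to zero in $\Fp(\bG)$, then the functions associated with $a$ and $a^*$ both vanish.
So $a^*$ maps to zero as well, and $a=0$.

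If $f\in\calC(\bG)$ is supported over a bisection, then $\|f\|_I=\|f\|_\infty$, and so $\|f\|=\|f\|_\infty$.
In particular, extending functions equivariantly from $X$ to $\TT X$, and then by zero, embeds $C_0(X)$ isometrically in $A$.
For $k\in C_0(X)$ we have $ka=(k\circ\ran)a$ and $ak=(k\circ\sou)a$.
The functions $k\in C_c(X)$ with $0\leq k\leq1$ form a contractive approximate identity.
\end{pgr}

The next lemma is the computation of the hermitian elements from \cite[Proposition~5.1]{CGT24} and \cite[Section~3]{GPT25}.
We include the argument in the generality we need.

\begin{lma}
\label{lma:core}
Let $A$ be a $p$-reduced completion of $\calC(\bG)$ with $p\neq2$.
For $a\in A$, let $L_a$ be left multiplication by $a$ on $A$.
Then $a\in C_0(X,\RR)$ if and only if $\|\exp(itL_a)\|\leq1$ for all $t\in\RR$.
\end{lma}
\begin{proof}
Let $k$ run through the approximate identity above.
If $a\in C_0(X,\RR)$ and $b\in A$, then $\exp(itL_a)b=\lim_k(e^{ita}k)b$ has norm at most $\|b\|$.

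Conversely, assume that all $\exp(itL_a)$ are contractive.
Then so are the operators $\exp(it\pi_u(a))\pi_u(k)=\pi_u(\exp(itL_a)k)$.
Since $\pi_u(k)\to1$ strongly, each $\exp(it\pi_u(a))$ is an invertible isometry.
For small $t$, its distance to the identity is less than one, so it is diagonal by the Banach--Lamperti theorem.
Differentiating at $t=0$ shows that $\pi_u(a)$ is diagonal with real entries.
Thus $a_u=\pi_u(a)\delta_u\in\RR\delta_u$ for every $u$, which means that $a\in C_0(X,\RR)$.
\end{proof}

\begin{thm}
\label{thm:etale}
Let $\calG$ and $\calH$ be Hausdorff and \'etale, and let $p,q\in[1,\infty)\setminus\{2\}$.
Let $A$ be a $p$-reduced completion of $\calC(\bG)$, and let $B$ be a $q$-reduced completion of $\calC(\bH)$.
For every isometric isomorphism $\Phi\colon A\to B$, there is an isomorphism of twists $\psi\colon\Sigma\to\Omega$ such that $\Phi(a)=a\circ\psi^{-1}$ for all $a\in A$.
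\end{thm}
\begin{proof}
By Lemma~\ref{lma:core}, $\Phi$ maps $C_0(X)$ onto $C_0(Y)$.
We identify $Y$ with $X$ so that $\Phi$ is the identity on $C_0(X)$.

\medskip
\textbf{Claim 1:} \emph{If $g\in\calC(\bG)$ and $g_u=0$, then $\Phi(g)_u=0$.}
By a partition of unity, we may assume that $g$ is supported over a bisection.
Given $\varepsilon>0$, choose $k\in C_c(X)$ with $k(u)=1$ and $\|gk\|=\|gk\|_\infty\leq\varepsilon$.
Then $\Phi(g)_u=\Phi(gk)_u$ is bounded by $\varepsilon$, which proves the claim.
\medskip

A \emph{peak} for $\sigma\in\Sigma$ is a function $f\in\calC(\bG)$ that is supported over an open bisection and satisfies $|f|\leq1$ and $f(\sigma)=1$.
Then $f_{\sou(\sigma)}=\delta_\sigma$, and $f^*$ is a peak for $\sigma^{-1}$.

\medskip
\textbf{Claim 2:} \emph{If $f$ is a peak for $\sigma\in\Sigma_u^v$, then $\Phi(f)_u=\delta_\omega$ for some $\omega\in\Omega_u^v$.}
For $k\in C_c(X)$, Claim~1 applies to $kf-k(v)f$.
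Varying $k$ shows that $\Phi(f)_u$ is supported in $\Omega_u^v$.
Likewise, $\Phi(f^*)_v$ is supported in $\Omega_v^u$.
Inside the space $L^q_u$ of $\bH$, let $P$ and $Q$ be the subspaces of functions supported in $\Omega_u^u$ and in $\Omega_u^v$.
By \eqref{eq:matrix}, we obtain contractions
\[
\pi_u(\Phi(f))\colon P\to Q\quad\text{and}\quad\pi_u(\Phi(f^*))\colon Q\to P.
\]
The products $f^**f$ and $f*f^*$ belong to $C_c(X)$, so they are fixed by $\Phi$.
They take the value one at $u$ and at $v$, respectively.
Hence the two contractions are mutually inverse, and so they are isometries.
Applying the Banach--Lamperti theorem to $\Phi(f)_u=\pi_u(\Phi(f))\delta_u$ proves the claim.
\medskip

By Claim~1, the element $\omega$ does not depend on the peak; we call it $\psi(\sigma)$.
Since $zf$ is a peak for $z\sigma$ and $\delta_{z\omega}=z\delta_\omega$, the map $\psi$ is $\TT$-equivariant.
If $f$ and $g$ are peaks for composable elements $\sigma$ and $\tau$, then $f*g$ is a peak for $\sigma\tau$, and \eqref{eq:matrix} gives
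\[
\delta_{\psi(\sigma\tau)}=\pi_{\sou(\tau)}(\Phi(f))\,\delta_{\psi(\tau)}=\delta_{\psi(\sigma)\psi(\tau)}.
\]
So $\psi$ is a homomorphism.
Let $\psi'\colon\Omega\to\Sigma$ be the map obtained in the same way from $\Phi^{-1}$.

\medskip
\textbf{Claim 3:} \emph{The map $\psi$ is continuous, and $\psi'\circ\psi$ is the identity.}
Given $\sigma$, choose a peak $f$ for $\sigma$ with $|f|=1$ on a chart $W\ni\sigma$, and put $b=\Phi(f)$.
For $\tau\in W$, the function $\overline{f(\tau)}f$ is a peak for $\tau$, and therefore
\begin{equation}
\label{eq:local}
b_{\sou(\tau)}=f(\tau)\,\delta_{\psi(\tau)}.
\end{equation}
As $b$ is continuous, there is a chart $V\ni\psi(\sigma)$ over an open bisection such that $b$ has no zeros on $V$ and $\sou(V)\subseteq\sou(W)$.
Shrinking $W$, we may assume that $\sou(V)=\sou(W)=:O$.
By \eqref{eq:local}, we have $\psi(W)=V$ and $b\circ\psi=f$ on $W$, and $b$ vanishes on $\sou^{-1}(O)\setminus V$.
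The maps
\[
(\sou,f)\colon W\to O\times\TT\quad\text{and}\quad(\sou,b)\colon V\to O\times\TT
\]
are homeomorphisms, and $\psi|_W=(\sou,b)^{-1}\circ(\sou,f)$.
Thus $\psi$ is continuous.

Choose $k\in C_c(O)$ with $0\leq k\leq1$ and $k(\sou(\sigma))=1$.
The function $bk$ has compact support in $V$, so it lies in $\calC(\bH)$ and is a peak for $\psi(\sigma)$.
Its preimage $fk$ restricts to $\delta_\sigma$ on $\Sigma_{\sou(\sigma)}$.
Hence $\psi'(\psi(\sigma))=\sigma$, which proves the claim.
\medskip

By symmetry, $\psi$ is an isomorphism of twists with inverse $\psi'$.
On a given source fibre, each $g\in\calC(\bG)$ agrees with a finite linear combination of peaks for points of that fibre.
Claims~1 and~2 now give $\Phi(g)=g\circ\psi^{-1}$, and this formula extends to $A$ by continuity.
\end{proof}

An isomorphism of twists over \'etale groupoids intertwines the representations $\pi_u$ and the involutions.
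We therefore obtain the following result, which contains Theorem~\ref{thmB}.

\begin{cor}
\label{cor:etale}
Let $\calG$ and $\calH$ be Hausdorff and \'etale, and let $p\in[1,\infty)\setminus\{2\}$.
The twists $\Sigma$ and $\Omega$ are isomorphic if and only if $\Fp(\bG)\cong\Fp(\bH)$ isometrically, if and only if $\Fpast(\bG)\cong\Fpast(\bH)$ isometrically.
\end{cor}

In the two remaining examples, all twists are trivial and $p\in(1,\infty)$.

\begin{exa}
\label{exa:pair}
Let $X$ be a compact metrizable space with a fully supported probability measure $m$.
Give the pair groupoid $X\times X$ the Haar system induced by $m$.
Each $\pi_u(f)$ is the integral operator on $L^p(X,m)$ with kernel $f$.
The norms defining $\Fp$ and $\Fpast$ make sense for all bounded measurable kernels.
Both are dominated by the supremum norm, and both satisfy
\[
\|\xi\otimes\zeta\|\leq\|\xi\|_{L^r}\|\zeta\|_{L^r},\qquad r=\max\Big\{p,\frac{p}{p-1}\Big\}<\infty.
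\]
The algebraic tensor product $C(X)\odot C(X)$ is uniformly dense in $C(X\times X)$, and $C(X)$ is dense in $L^r(X,m)$.
So $\Fp(X\times X)$ and $\Fpast(X\times X)$ are also the completions of $L^\infty(X,m)\odot L^\infty(X,m)$ in the respective norms.
They therefore depend only on the measure space $(X,m)$.

With Lebesgue measure, the interval $[0,1]$ and the circle are isomorphic measure spaces.
They are not homeomorphic, so their pair groupoids are not isomorphic.
\end{exa}

Group bundles of the next kind are standard examples of non-Hausdorff groupoids; see \cite[Example~2.3]{Tu04}.
For $p=2$, the effect of non-amenability on their reduced algebras goes back to \cite{KS02}.

\begin{exa}
\label{exa:nonHausdorff}
Let $X=\NN\cup\{\infty\}$ be the one-point compactification of $\NN$, and let $\Gamma$ be the free group on two generators.
Let $\calG$ be the quotient of the group bundle $X\times\Gamma$ in which $\{n\}\times\Gamma$ is collapsed to a point for each $n\in\NN$.
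The sets $\NN\cup\{(\infty,\gamma)\}$ are compact, open bisections homeomorphic to $X$, and every Hausdorff open set lies in one of them.
Thus $\calG$ is ample but not Hausdorff.

Let $\epsilon\colon\CC\Gamma\to\CC$ be the sum of the coefficients.
Restricting functions to $\NN$ and to the fibre over $\infty$ identifies the convolution algebra of $\calG$ with
\[
\{(k,c)\in C(X)\oplus\CC\Gamma:k(\infty)=\epsilon(c)\}.
\]
The norm of $(k,c)$ in $\Fp(\calG)$ is $\max\{\|k\|_\infty,\|c\|_{\lambda,p}\}$.

Let $c=c^*$ be the average of the two generators and their inverses.
Then $\epsilon(c)=1$, while $\|c\|_{\lambda,2}=\sqrt3/2$ by Kesten's theorem \cite{Kes59}.
Convolution by $c$ is contractive on $\ell^1(\Gamma)$ and $\ell^\infty(\Gamma)$, so Riesz--Thorin interpolation gives $\|c\|_{\lambda,p}<1$.
Hence $(1,c^n)\to(1,0)$, both in the reduced norm and in the symmetrized norm.
The convolution algebra and $(1,0)$ together span $C(X)\oplus\CC\Gamma$.
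With the maximum norm on direct sums, we obtain
\[
\Fp(\calG)=C(X)\oplus\Fp(\Gamma)\quad\text{and}\quad\Fpast(\calG)=C(X)\oplus\Fpast(\Gamma).
\]
These are also the algebras of the disjoint union $\calH$ of the space $X$ and the group $\Gamma$.
The groupoid $\calH$ is ample and Hausdorff, so it is not isomorphic to $\calG$.
\end{exa}

\end{document}
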